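\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Linear Convergence of Randomly Reshuffled Kaczmarz, Coordinate Descent and CQ-Methods Via the Regularity of Landweber Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study products of $n$ Landweber operators whose order is randomly reshuffled before every sweep. They include the Kaczmarz and Gauss--Seidel methods. For a linear system with regularity constant $\lambda$, it is classical that $n$ independently sampled steps multiply the mean square error by at most $e^{-\lambda}$. The question whether a comparable rate holds for sampling without replacement goes back to Recht and R\'e (2012). We show that it does: a reshuffled sweep multiplies the mean square error by at most $(17/24)^{\lambda}\leq e^{-\lambda/3}$, whatever the number of equations, the dimension and the largest singular value. Some loss in the exponent is unavoidable, since for projections onto subspaces $1/3$ cannot be replaced by $0.57$. Linearity is also needed. For projections onto convex sets, the worst-case factor of a sweep is of order $1/\lambda$ when $\lambda$ is large.
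\end{abstract}

\section{Introduction}

Let $\HH,\HH_1,\ldots,\HH_n$ be real Hilbert spaces. For each $i\in I:=\{1,\ldots,n\}$, let $A_i\colon\HH\to\HH_i$ be linear with $\|A_i\|\leq1$, and let $T_i\colon\HH_i\to\HH_i$ be firmly nonexpansive. We consider the problem
\begin{equation}\label{problem}
\text{find } x\in\HH \quad\text{such that}\quad A_ix\in\Fix T_i \text{ for all } i\in I,
\end{equation}
and we assume throughout that its solution set $F$ is nonempty. Given a relaxation parameter $\omega\in(0,2)$ and indices $i_1,i_2,\ldots\in I$, the constraints can be treated one at a time by the method
\begin{equation}\label{method}
x_0\in\HH;\qquad x_k:=x_{k-1}+\omega A_{i_k}^*\big(T_{i_k}(A_{i_k}x_{k-1})-A_{i_k}x_{k-1}\big),\quad k=1,2,\ldots.
\end{equation}
When the $T_i$ are metric projections, this is a sequential version of Byrne's CQ-method \cite{Byr02}. We speak of the \emph{linear case} when each $T_i$ is constant, $T_i\equiv b_i$, so that \eqref{problem} is the system $A_ix=b_i$. This case covers the Kaczmarz method, projections onto affine subspaces, and coordinate descent for convex quadratic functions. Here we denote by $\lambda$ and $\Lambda$ the infimum and the supremum of the nonzero spectrum of $\sum_iA_i^*A_i$.

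The control $\{i_k\}$ is called \emph{independent} if the $i_k$ are independent and uniformly distributed in $I$. It is called \emph{reshuffled} if the blocks $(i_{ln+1},\ldots,i_{ln+n})$, $l=0,1,\ldots$, are independent, uniformly distributed permutations of $I$. We call such a block a \emph{sweep}. Reshuffling is common in computations, but its rate has been much less well understood.

\subsection*{Related work}

In the linear case, the independent control satisfies
\begin{equation}\label{iid}
\E\, d^2(x_k,F)\leq\Big(1-\frac{\omega(2-\omega)\lambda}{n}\Big)^k d^2(x_0,F).
\end{equation}
Estimates of this form are due to Strohmer and Vershynin \cite{SV09} and to Leventhal and Lewis \cite{LL10}. For $\omega=1$, they give the factor $e^{-\lambda}$ after $n$ steps. A fixed cyclic order can be slower by a factor of order $n^2$, as was shown by Sun and Ye \cite{SY21}.

Recht and R\'e \cite{RR12} asked whether sampling without replacement retains the performance of independent sampling. They reduced this question to conjectured noncommutative arithmetic-geometric mean inequalities. The basic one states that
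\begin{equation}\label{amgm}
\Big\|\frac1{n!}\sum_{\pi}B_{\pi(n)}\cdots B_{\pi(1)}\Big\|\leq\Big\|\frac1n\sum_{i}B_i\Big\|^n
\end{equation}
for positive semidefinite matrices $B_i$. It was disproved by Lai and Lim \cite{LaL20} and by De Sa \cite{DS20}. A version for matrices close to the identity, proposed in \cite{YSJ21}, is treated in \cite{Pen26}, but it does not cover projections. These results leave open whether reshuffling can lose more than a constant factor against \eqref{iid}.

Several partial answers are known. For equations with rows of norm one, Oswald and Zhou \cite{OZ17} bounded the factor of a reshuffled sweep by
\begin{equation}\label{OZ}
1-\frac{\omega(2-\omega)\lambda}{(1+\omega\Lambda)^2}.
\end{equation}
Since $\Lambda$ may be of order $n$, this can be far from \eqref{iid}. Sun, Luo and Ye \cite{SLY20} estimated the expected iterate, with a loss of order $n$. Rates comparable with \eqref{iid} were found for special families of matrices in \cite{LW19,GOVW20,KLY25}. Kim, Lee and Yun \cite{KLY25} conjecture, moreover, that reshuffled coordinate descent is asymptotically at least as fast as the independent version for every positive definite quadratic function.

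A different line of work studies stochastic gradient descent without replacement by coupling and stability arguments; see Nagaraj, Jain and Netrapalli \cite{NJN19} and Evron et al.\ \cite{Evr25}. Recently, Liu \cite{Liu26} showed that, for smooth convex sums, reshuffling matches the sublinear bounds of independent sampling with step sizes which do not shrink with $n$. Combined with an error bound, estimates of this type give a factor per sweep which decays like a power of $\lambda$, whereas \eqref{iid} decays exponentially.

\subsection*{Contribution of our paper}

Our main result, Theorem \ref{t-linear}, shows that in the linear case the reshuffled control satisfies
\begin{equation}\label{main}
\E\, d^2(x_n,F)\leq\exp\Big(-\frac{\omega(2-\omega)\lambda}{(1+\omega)^2}\Big)\,d^2(x_0,F).
\end{equation}
For $\omega=1$ we obtain the better factor $(17/24)^\lambda\leq e^{-\lambda/3}$, and a corresponding estimate holds after any number of steps. Thus $\Lambda$ disappears from \eqref{OZ}, and the rate \eqref{iid} holds up to an absolute constant in the exponent. To the best of our knowledge, this is the first such bound for general systems. It also yields a corrected form of \eqref{amgm} for positive contractions, with the exponent $n/12$ in place of $n$.

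Two examples show that this result cannot be substantially improved. In Theorem \ref{t-subspaces} we construct subspaces for which every sweep leaves a squared error larger than $e^{-0.57\lambda}$. In Theorem \ref{t-polyhedra} we construct convex polyhedra for which a reshuffled sweep leaves a mean square error of order $1/\lambda$, although $n$ independent steps leave at most $e^{-\lambda}$. The order $1/\lambda$ is exact, by the upper bound of Theorem \ref{t-nonlinear}. That upper bound is proved by the stability technique mentioned above, for which we claim no novelty. The second example shows that no argument valid for all convex problems can give \eqref{main}.

We state our results in terms of the Landweber transform of Cegielski, Reich and Zalas \cite{CRZ20}. They showed that it preserves nonexpansivity, commutes with relaxation, and carries linear regularity from the range of a linear operator back to its domain. They combined these facts with a theorem on products in a fixed order, whose constants deteriorate with the number of factors. We use their regularity estimate for the CQ-method. In the linear case it reduces to the standard bound by the smallest positive singular value, which we apply to auxiliary products. In these products each Landweber operator is over-relaxed, but is applied only with a certain probability. Trading the relaxation parameter against this probability exactly pays for the dependence caused by sampling without replacement. The resulting differential inequality is integrated along a curve, in the spirit of Gross's proof of hypercontractivity \cite{Gro75}.

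We do not determine the best constant in the exponent, which for $\omega=1$ lies between $0.344$ and $0.567$. Our examples concern one sweep and use sets other than hyperplanes, so they do not decide the conjecture of \cite{KLY25}.

\subsection*{Organization of our paper}

Section \ref{s-prelim} collects the properties of Landweber operators that we need. Section \ref{s-thin} contains the differential inequality. Sections \ref{s-linear} and \ref{s-nonlinear} treat the linear and the nonlinear case, each with an upper bound followed by an example. Section \ref{s-appl} applies the results to particular methods.

\section{Preliminaries}\label{s-prelim}

The two lemmata in this section are versions of results from \cite[Section 4]{CRZ20}. We include their short proofs, since our normalization is different.

\subsection{Landweber operators}

An operator $T$ is \emph{firmly nonexpansive} if $\|Tx-Ty\|^2\leq\langle Tx-Ty,x-y\rangle$ for all $x,y$. In this case $\Id-T$ is firmly nonexpansive too, and $\Fix T$ is closed and convex \cite[Chapter 4]{BC17}.

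\begin{definition}
For $i\in I$ and $\theta\in[0,2]$, the \emph{relaxed Landweber operator} $\LL_{i,\theta}$ and the \emph{residual} $r_i$ are given by
\begin{equation}
\LL_{i,\theta}x:=x+\theta A_i^*\big(T_i(A_ix)-A_ix\big),\qquad r_i(x):=\|T_i(A_ix)-A_ix\|.
\end{equation}
\end{definition}

If $\|A_i\|=1$, then $\LL_{i,1}$ is the Landweber transform of $T_i$ in the sense of \cite{CRZ20}. Method \eqref{method} reads $x_k=\LL_{i_k,\omega}x_{k-1}$.

\begin{lemma}\label{l-basic}
Let $i\in I$, $\theta\in[0,2]$, $x,y\in\HH$ and $z\in F$. Then:
\begin{enumerate}
\item[(i)] $\|\LL_{i,\theta}x-\LL_{i,\theta}y\|\leq\|x-y\|$;
\item[(ii)] $\|\LL_{i,\theta}x-z\|^2\leq\|x-z\|^2-\theta(2-\theta)r_i(x)^2$;
\item[(iii)] $\|\LL_{i,\theta}x-x\|\leq\theta r_i(x)$ and $|r_i(x)-r_i(y)|\leq\|x-y\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v:=(\Id-T_i)A_ix-(\Id-T_i)A_iy$. Then $\|v\|^2\leq\langle v,A_i(x-y)\rangle$ and $\|A_i^*v\|\leq\|v\|$. Hence
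\[
\|\LL_{i,\theta}x-\LL_{i,\theta}y\|^2=\|x-y-\theta A_i^*v\|^2\leq\|x-y\|^2-\theta(2-\theta)\|v\|^2.
\]
This gives (i), and the choice $y=z$ gives (ii). Part (iii) follows from $\|A_i^*\|\leq1$ and $\|v\|\leq\|x-y\|$.
\end{proof}

\subsection{Linear regularity}

\begin{definition}
Problem \eqref{problem} is \emph{$\lambda$-regular} over $B\subseteq\HH$, where $\lambda>0$, if
\begin{equation}\label{reg}
\sum_{i\in I}r_i(x)^2\geq\lambda\,d^2(x,F)\qquad\text{for all }x\in B.
\end{equation}
\end{definition}

Let $A:=(A_1,\ldots,A_n)\colon\HH\to\HH_1\oplus\cdots\oplus\HH_n$, which we assume to be nonzero, and let $T:=T_1\times\cdots\times T_n$. As in \cite{CRZ20}, set
\[
|A|:=\inf\{\|Ax\|\mid x\in(\ker A)^\perp,\ \|x\|=1\}.
\]
We have $|A|>0$ if and only if $\im A$ is closed \cite[Lemma 3.2]{CRZ20}. In this case $|A|^2$ is the infimum of the nonzero spectrum of $A^*A=\sum_iA_i^*A_i$.

\begin{lemma}\label{l-transfer}
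Assume that $\im A$ is closed and that there are $\delta,\kappa>0$ such that, for all $y\in A(B)$,
\[
\|Ty-y\|\geq\delta\,d(y,\Fix T)\qquad\text{and}\qquad d(y,\im A\cap\Fix T)\leq\kappa\,d(y,\Fix T).
\]
Then \eqref{problem} is $(\delta|A|/\kappa)^2$-regular over $B$. In the linear case, it is $|A|^2$-regular over $\HH$.
\end{lemma}

\begin{proof}
Let $x\in B$, and let $v$ be the point of $\im A\cap\Fix T$ nearest to $Ax$. Choose $e\in(\ker A)^\perp$ with $Ae=Ax-v$. Then $x-e\in F$, and so
\[
|A|\,d(x,F)\leq|A|\,\|e\|\leq\|Ax-v\|\leq\frac\kappa\delta\,\|T(Ax)-Ax\|.
\]
Squaring gives \eqref{reg}. In the linear case, $\Fix T$ is a single point of $\im A$, and we may take $\delta=\kappa=1$.
\end{proof}

\begin{remark}\label{r-iid}
Suppose that \eqref{reg} holds with $B=\HH$. Apply Lemma \ref{l-basic}(ii) with $z=P_Fx$ and average over $i$. This proves \eqref{iid} for the independent control, in the nonlinear case as well.
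\end{remark}

\section{Thinned Products of Landweber Operators}\label{s-thin}

In this section we consider the linear case with $b_i=0$, so that $\LL_{i,\theta}=\Id-\theta A_i^*A_i$. We assume that $\lambda:=|A|^2>0$ and we fix $x\in(\ker A)^\perp$. Since $\im A_i^*\subseteq(\ker A)^\perp$, this subspace is invariant under every $\LL_{i,\theta}$.

Let $\pi$ be a uniformly distributed permutation of $I$. For $\theta\in(0,2]$, put $y_0:=x$ and
\begin{equation}
y_k:=\LL_{\pi(k),\theta}\,y_{k-1},\qquad u_k(\theta):=\E\|y_k\|^2,\qquad d_k(\theta):=\E\|A_{\pi(k)}y_{k-1}\|^2
\end{equation}
for $1\leq k\leq n$, with $u_0(\theta):=\|x\|^2$. By Lemma \ref{l-basic}(ii),
\begin{equation}\label{descent}
u_{k+1}(\theta)-u_k(\theta)\leq-\theta(2-\theta)\,d_{k+1}(\theta).
\end{equation}

\begin{definition}
Let $\theta\in(0,2]$, $t\in[0,\theta]$ and $p:=t/\theta$. Let $\xi_1,\ldots,\xi_n$ be independent of each other and of $\pi$. Assume that each $\xi_i$ equals $\theta$ with probability $p$, and equals $0$ otherwise. The \emph{thinned product} $y$ and its mean square $\Psi$ are
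\begin{equation}
y:=\LL_{\pi(n),\xi_{\pi(n)}}\cdots\LL_{\pi(1),\xi_{\pi(1)}}\,x,\qquad\Psi(t,\theta):=\E\|y\|^2.
\end{equation}
\end{definition}

Note that $\E\xi_i=t$ and $\E\xi_i^2=t\theta$. Thus, for fixed $t$, the parameter $\theta$ changes the variance of the random operator $\LL_{i,\xi_i}$ but not its mean $\LL_{i,t}$. Given that exactly $k$ of the $\xi_i$ are nonzero, the corresponding indices are applied as a uniformly distributed $k$-tuple of distinct elements of $I$. Hence
\begin{equation}\label{binomial}
\Psi(t,\theta)=\sum_{k=0}^n\binom nk p^k(1-p)^{n-k}u_k(\theta).
\end{equation}
In particular, $\Psi(0,\theta)=\|x\|^2$ and $\Psi(\theta,\theta)=u_n(\theta)$.

\begin{lemma}\label{l-pde}
The function $\Psi$ is a polynomial. For $0\leq t\leq\theta$ and $0<\theta\leq2$, it satisfies
\begin{equation}\label{pde}
(1+t)\,\partial_t\Psi-(1+\theta)(2-\theta)\,\partial_\theta\Psi\leq-(2-\theta)\,\lambda\Psi.
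\end{equation}
\end{lemma}

\begin{proof}
For each $i$, the vector $y$ is an affine function of $\xi_i$. We write
\begin{equation}\label{gh}
y=g_i+\xi_ih_i,
\end{equation}
where $g_i$ and $h_i$ depend only on $\pi$ and on the $\xi_j$ with $j\neq i$. The vector $g_i$ is the thinned product with the $i$-th factor left out. Put
\[
a:=\sum_{i\in I}\E\|A_ig_i\|^2\qquad\text{and}\qquad b:=\sum_{i\in I}\E\|h_i\|^2.
\]

\textit{Step 1.} We show that $\Psi$ is a polynomial and that
\begin{equation}\label{step1}
\partial_\theta\Psi=tb.
\end{equation}
For the moment, give each $\xi_i$ its own parameters $(t_i,\theta_i)$. For fixed $\pi$, the quantity $\|y\|^2$ is a polynomial of degree at most two in each $\xi_i$. By independence, $\E\|y\|^2$ is therefore a polynomial in the moments $t_i$ and $t_i\theta_i$. By \eqref{gh},
\[
\E\|y\|^2=\E\|g_i\|^2+2t_i\,\E\langle g_i,h_i\rangle+t_i\theta_i\,\E\|h_i\|^2,
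\]
and the three expectations on the right do not depend on $(t_i,\theta_i)$. Hence the derivative with respect to $\theta_i$ equals $t_i\E\|h_i\|^2$. Setting $(t_i,\theta_i)=(t,\theta)$ for all $i$ and using the chain rule, we obtain \eqref{step1}.

\textit{Step 2.} We show that
\begin{equation}\label{step2}
\partial_t\Psi\leq-(2-\theta)a.
\end{equation}
Let $w_k:=\binom{n-1}{k}p^k(1-p)^{n-1-k}$. Differentiating \eqref{binomial} with $\theta$ fixed and using \eqref{descent}, we get
\[
\partial_t\Psi=\frac n\theta\sum_{k=0}^{n-1}w_k\big(u_{k+1}(\theta)-u_k(\theta)\big)\leq-(2-\theta)\,n\sum_{k=0}^{n-1}w_k\,d_{k+1}(\theta).
\]
Now choose $i$ uniformly in $I$, independently of everything else. With probability $w_k$, exactly $k$ of the $\xi_j$ with $j\neq i$ are nonzero. Given this event, list these $k$ indices in the order in which they are applied, and append $i$. The resulting tuple has the same distribution as $(\pi(1),\ldots,\pi(k+1))$. Consequently, $a/n=\sum_kw_kd_{k+1}(\theta)$, and \eqref{step2} follows.

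\textit{Step 3.} Since $y\in(\ker A)^\perp$, we have $\lambda\|y\|^2\leq\sum_i\|A_iy\|^2$. In the $i$-th term we use the $i$-th decomposition \eqref{gh}. This gives
\[
\lambda\Psi\leq\sum_{i\in I}\Big(\E\|A_ig_i\|^2+2t\,\E\langle A_ig_i,A_ih_i\rangle+t\theta\,\E\|A_ih_i\|^2\Big).
\]
As $2\langle A_ig_i,A_ih_i\rangle\leq\|A_ig_i\|^2+\|A_ih_i\|^2$ and $\|A_i\|\leq1$, it follows that
\begin{equation}\label{step3}
\lambda\Psi\leq(1+t)\,a+(1+\theta)\,tb.
\end{equation}
Multiplying \eqref{step3} by $2-\theta$ and substituting \eqref{step1} and \eqref{step2}, we arrive at \eqref{pde}.
\end{proof}

\begin{theorem}\label{t-thin}
For all $\omega\in(0,2)$ and $\tau\in[0,\omega]$, we have
\begin{equation}\label{thin}
\Psi(\tau,\omega)\leq\Big(\frac{1+\omega}{3}+\frac{2-\omega}{3(1+\tau)^3}\Big)^{\lambda}\|x\|^2.
\end{equation}
\end{theorem}

\begin{proof}
Define $\theta(t)$ for $t\in[0,\t"au]$ by
\[
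\frac{1+\theta(t)}{2-\theta(t)}\,(1+t)^3=c,\qquad\text{where}\quad c:=\frac{1+\omega}{2-\omega}\,(1+\tau)^3.
\]
This function is decreasing, with $\theta(\tau)=\omega$ and $\theta(0)<2$. Hence $t\leq\theta(t)<2$, and Lemma \ref{l-pde} applies along the whole curve. Logarithmic differentiation gives $\theta'=-(1+\theta)(2-\theta)/(1+t)$. By \eqref{pde},
\[
\frac{d}{dt}\Psi(t,\theta(t))\leq-\frac{2-\theta}{1+t}\,\lambda\Psi=\lambda\,\frac{\theta'}{1+\theta}\,\Psi.
\]
Therefore $(1+\theta(t))^{-\lambda}\Psi(t,\theta(t))$ is nonincreasing, and
\[
\Psi(\tau,\omega)\leq\Big(\frac{1+\omega}{1+\theta(0)}\Big)^\lambda\|x\|^2.
\]
Since $1+\theta(0)=3c/(1+c)$, this is \eqref{thin}.
\end{proof}

\section{Reshuffling in the Linear Case}\label{s-linear}

For $\omega\in(0,2)$, define
\begin{equation}\label{q}
q(\omega):=\frac{1+\omega}{3}+\frac{2-\omega}{3(1+\omega)^3}.
\end{equation}

\begin{theorem}\label{t-linear}
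Consider the linear case. Assume that $\im A$ is closed, and put $\lambda:=|A|^2$ and $z:=P_Fx_0$. Let $\{x_k\}_{k=0}^\infty$ be generated by \eqref{method} with the reshuffled control. Then:
\begin{enumerate}
\item[(i)] $\E\|x_{ln}-z\|^2\leq q(\omega)^{\lambda l}\,\|x_0-z\|^2$ for all $l=0,1,2,\ldots$;
\item[(ii)] $\E\|x_k-z\|^2\leq2\,q(\omega)^{\lambda k/n}\,\|x_0-z\|^2$ for all $k=0,1,2,\ldots$;
\item[(iii)] $q(1)=17/24<e^{-1/3}$ and, in general,
\[
q(\omega)\leq\exp\Big(-\frac{\omega(2-\omega)}{\min\{(1+\omega)^2,\,7\}}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We have $F=z+\ker A$ and $x_k-z=(\Id-\omega A_{i_k}^*A_{i_k})(x_{k-1}-z)$. Hence all the vectors $x_k-z$ lie in $(\ker A)^\perp$, and $\|x_k-z\|=d(x_k,F)$. We may thus use Section \ref{s-thin} in each sweep, conditionally on the earlier sweeps.

\textit{Part (i).} Theorem \ref{t-thin} with $\tau=\omega$ gives $u_n(\omega)\leq q(\omega)^\lambda\|x\|^2$. It remains to iterate this estimate.

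\textit{Part (ii).} Let $0\leq k\leq n$ and $p:=k/n$. A binomial distribution with the integer mean $k$ has median $k$ \cite{KB80}. Since $u_j(\omega)$ is nonincreasing in $j$, formula \eqref{binomial} yields $\Psi(p\omega,\omega)\geq u_k(\omega)/2$. The function
\[
p\mapsto\frac{1+\omega}{3}+\frac{2-\omega}{3(1+p\omega)^3}
\]
is log-convex, being a sum of log-convex functions. It equals $1$ at $p=0$ and $q(\omega)$ at $p=1$, so it is at most $q(\omega)^p$ on $[0,1]$. By Theorem \ref{t-thin}, we get $u_k(\omega)\leq2q(\omega)^{\lambda k/n}\|x\|^2$. We apply this to the last, incomplete sweep, and part (i) to the complete ones.

\textit{Part (iii).} We have $\ln(24/17)=0.3448\ldots$. With $v:=1/(1+\omega)>1/3$,
\[
1-q(\omega)=\frac{2-\omega}{3}(1-v^3)=\omega(2-\omega)\,\frac{v+v^2+v^3}{3}.
\]
The last fraction is at least $v^2$, and it is also at least $13/81>1/7$. Finally, $q\leq e^{-(1-q)}$.
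\end{proof}

\begin{remark}
As $\omega\to0$, the ratio of the exponent in \eqref{main} to $\omega(2-\omega)\lambda$ tends to one. Moreover, suppose that $x_0-z$ is an eigenvector of $A^*A$ with eigenvalue $\lambda$. Then, by Jensen's inequality, the independent control satisfies
\[
\E\|x_k-z\|^2\geq(1-\omega\lambda/n)^{2k}\|x_0-z\|^2.
\]
For $\omega\leq1$ and $\lambda\leq n/2$, Theorem \ref{t-linear} therefore matches the actual worst-case rate of independent sampling for the same system, up to an absolute constant in the exponent.
\end{remark}

By Remark \ref{r-iid}, $n$ independent steps with $\omega=1$ always give a factor of at most $e^{-\lambda}$. The next theorem shows that a sweep may fall short of this. In the example, the iterate records the indices already used, and a growing part of its residual belongs to those indices.

\begin{theorem}\label{t-subspaces}
Let $c>\ln\frac{2}{1+e^{-2}}=0.566\ldots$ and $\lambda_0>0$. There are orthogonal projections $Q_1,\ldots,Q_n$ on a finite-dimensional space and a unit vector $x_0$ with the following properties. The smallest eigenvalue $\lambda$ of $\sum_jQ_j$ is at least $\lambda_0$, and
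\[
\|(\Id-Q_{\pi(n)})\cdots(\Id-Q_{\pi(1)})x_0\|^2>e^{-c\lambda}\qquad\text{for every permutation }\pi.
\]
\end{theorem}

\begin{proof}
Let $n>m\geq5$ be integers. By a \emph{word} we mean a sequence $w$ of distinct letters from $I$, of length $|w|\in\{0,\ldots,m\}$. Let $\HH$ have an orthonormal basis $\{e_w\}$ indexed by the words, and put $x_0:=e_\emptyset$. For $0\leq k\leq m$, set
\[
\alpha_k:=\sqrt{\frac{m-k}{n-k}}\qquad\text{and}\qquad\beta_k:=\sqrt{1-\alpha_k^2}.
\]
Let $Q_j$ be the orthogonal projection onto the span of the following vectors:
\begin{enumerate}
\item[(a)] $\alpha_{|w|}e_w+\beta_{|w|}e_{wj}$, where $|w|<m$ and $j$ does not occur in $w$;
\item[(b)] $e_w$, where $j$ occurs in $w$ but is not its last letter.
\end{enumerate}
For fixed $j$, these are unit vectors with disjoint supports.

\textit{Step 1.} We show that $\lambda\geq m-2\sqrt m$. For $x=\sum_wx_we_w$, we have
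\[
\sum_j\|Q_jx\|^2=\sum_{w\neq\emptyset}(|w|-1)x_w^2+\sum_{|w|<m}\ \sum_{j\notin w}\big(\alpha_{|w|}x_w+\beta_{|w|}x_{wj}\big)^2.
\]
We use the inequality $(s+t)^2\geq(1-\varepsilon)s^2-(\varepsilon^{-1}-1)t^2$ with $\varepsilon:=m^{-1/2}$. A word of length $k<m$ has $n-k$ extensions by one letter, and each nonempty word extends exactly one word. Thus, for $|w|=k$, the resulting coefficient of $x_w^2$ is at least
\[
(k-1)+(1-\varepsilon)(m-k)-(\varepsilon^{-1}-1)\geq(1-\varepsilon)m-\varepsilon^{-1}=m-2\sqrt m.
\]

\textit{Step 2.} If $j$ does not occur in $w$ and $|w|=k$, then
\[
(\Id-Q_j)e_w=\beta_k^2e_w-\alpha_k\beta_ke_{wj},
\]
where the last term is absent for $k=m$. By induction, during a sweep the iterate is supported on words formed from letters already used. The formula therefore applies at every step, and distinct words have orthogonal images.

Let $s_k$ be the sum of the squares of the coordinates of the iterate over the words of length $k$, and let $s_{-1}:=0$. Whichever unused letter comes next, one step replaces $s_k$ by
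\[
\beta_k^4s_k+\alpha_{k-1}^2\beta_{k-1}^2s_{k-1}.
\]
For fixed $m$, this linear map of $\R^{m+1}$ equals $\Id+G/n+O(n^{-2})$, where
\[
(Gs)_k:=-2(m-k)s_k+(m-k+1)s_{k-1}.
\]
Its $n$-th power converges to $e^G$ as $n\to\infty$. The solution of $s'=Gs$ with $s(0)=(1,0,\ldots,0)$ is
\[
s_k(t)=\binom mk\Big(\frac{1-e^{-2t}}2\Big)^ke^{-2t(m-k)},
\]
as differentiation shows. Hence the squared norm at the end of the sweep does not depend on $\pi$, and it converges to $\sum_ks_k(1)=\big(\frac{1+e^{-2}}2\big)^m$.

\textit{Step 3.} Choose $m$ so large that $m-2\sqrt m\geq\lambda_0$ and $\big(\frac{1+e^{-2}}2\big)^m>e^{-c(m-2\sqrt m)}$. By Steps 1 and 2, every sufficiently large $n$ has the required properties.
\end{proof}

This example belongs to the linear case, with $A_j:=Q_j$, $b_j:=0$ and $\omega=1$.

\section{Reshuffling in the Nonlinear Case}\label{s-nonlinear}

We return to arbitrary firmly nonexpansive operators $T_i$. The proof of the next theorem compares an iterate with the one obtained by omitting a single step; compare with \cite{NJN19,Evr25}.

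\begin{theorem}\label{t-nonlinear}
Assume that \eqref{problem} is $\lambda$-regular over the closed ball $B$ with center $P_Fx_0$ and radius $d(x_0,F)$. Let $\{x_k\}_{k=0}^\infty$ be generated by \eqref{method} with the reshuffled control. Then
\begin{equation}\label{nonlinear}
\E\,d^2(x_{ln},F)\leq\Big(1+\frac{\omega(2-\omega)}{1+\omega+\omega^2}\,\lambda\Big)^{-l}d^2(x_0,F),\qquad l=0,1,2,\ldots.
\end{equation}
Moreover, $\{x_k\}_{k=0}^\infty$ almost surely converges in norm to a point $x_\infty\in F$, and $\|x_k-x_\infty\|\leq2d(x_k,F)$.
\end{theorem}

\begin{proof}
By Lemma \ref{l-basic}(ii), the distance from $x_k$ to each point of $F$ is nonincreasing. Hence all the iterates lie in $B$, and $d(x_k,F)$ is nonincreasing. By conditioning, it suffices to estimate one sweep whose iterates lie in $B$. Denote them by $x_0,\ldots,x_n$, and let $\pi$ be the permutation used. Put
\[
d_k:=\E\,r_{\pi(k)}(x_{k-1})^2,\qquad D:=\sum_{k=1}^nd_k,\qquad d_0:=d_{n+1}:=0.
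\]
Lemma \ref{l-basic}(ii) gives
\begin{equation}\label{nl1}
\E\,d^2(x_n,F)\leq d^2(x_0,F)-\omega(2-\omega)D.
\end{equation}

Fix $k\in\{0,\ldots,n\}$. If $j>k$, then $\E\,r_{\pi(j)}(x_k)^2=d_{k+1}$ by symmetry. If $j\leq k$, let $x_k^j$ be obtained from $x_0$ by performing the first $k$ steps, except for the $j$-th one. By Lemma \ref{l-basic}(i) and (iii),
\[
\|x_k-x_k^j\|\leq\|x_j-x_{j-1}\|\leq\omega\,r_{\pi(j)}(x_{j-1}),
\]
and so $r_{\pi(j)}(x_k)\leq r_{\pi(j)}(x_k^j)+\omega\,r_{\pi(j)}(x_{j-1})$. Moving the $j$-th entry of $(\pi(1),\ldots,\pi(k))$ to the end does not change the distribution of this tuple. Hence $\E\,r_{\pi(j)}(x_k^j)^2=d_k$. Using $(s+\omega t)^2\leq(1+\omega)(s^2+\omega t^2)$ and summing over $j$, we obtain
\[
\E\sum_{i\in I}r_i(x_k)^2\leq(n-k)d_{k+1}+(1+\omega)\Big(kd_k+\omega\sum_{j=1}^kd_j\Big).
\]
The left-hand side is at least $\lambda\,\E\,d^2(x_n,F)$. When we sum over $k=0,\ldots,n$, the coefficient of $d_j$ on the right becomes
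\[
(1+\omega+\omega^2)(n+1-j)+(1+\omega)j\leq(1+\omega+\omega^2)(n+1).
\]
Therefore $\lambda\,\E\,d^2(x_n,F)\leq(1+\omega+\omega^2)D$. Together with \eqref{nl1}, this proves \eqref{nonlinear}.

Since $d(x_k,F)$ is nonincreasing, \eqref{nonlinear} implies that it tends to zero almost surely. For $j\geq k$, we have
\[
\|x_j-x_k\|\leq\|x_j-P_Fx_k\|+\|P_Fx_k-x_k\|\leq2d(x_k,F),
\]
and the remaining assertions follow.
\end{proof}

For $\omega=1$, the factor in \eqref{nonlinear} is $(1+\lambda/3)^{-1}$. It is comparable with the rate \eqref{iid} when $\lambda$ is bounded, but it is far weaker for large $\lambda$. The following theorem shows that this reflects the actual behavior of the method.

\begin{theorem}\label{t-polyhedra}
For every integer $m\geq2$, there are convex polyhedra $C_1,\ldots,C_n$ in a finite-dimensional space such that $\bigcap_iC_i=\{0\}$ and
\begin{equation}\label{polyreg}
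\sum_{i=1}^nd^2(x,C_i)\geq m\|x\|^2\qquad\text{for all }x,
\end{equation}
and there is a unit vector $x_0$ for which
\[
\E\|P_{C_{\pi(n)}}\cdots P_{C_{\pi(1)}}x_0\|^2\geq\frac{2^{-13}}{m},
\]
where $\pi$ is a uniformly distributed permutation.
\end{theorem}

\begin{proof}
\textit{Step 1.} We define the sets. Put $N:=2m^2$ and $n:=N+2m$. Let $s>0$ satisfy $s^2=1/(8m)$, and set
\[
\rho:=\frac1{1+s^2},\qquad\varphi(k):=1-\frac{\rho^k}{2}.
\]
Let $\mathcal S$ consist of all $S\subseteq\{1,\ldots,N\}$ with $m\leq|S|\leq2m$. We write the points of $\HH:=\R\times\R^N\times\R^{\mathcal S}$ as $x=(v,w,u)$, and we take $x_0:=(1,0,0)$. For $S\in\mathcal S$, put
\[
\nu_S:=\big(\tfrac12,\ s\mathbf 1_S,\ -s\,e_S\big),
\]
where $\mathbf 1_S\in\R^N$ is the indicator vector of $S$ and $e_S$ is the corresponding basis vector of $\R^{\mathcal S}$. The family consists of the $N$ subspaces
\[
C_i:=\{x\mid w_i=sv\ \text{ and }\ u_S=0\text{ whenever }i\in S\},\qquad i=1,\ldots,N,
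\]
of $m$ copies of the subspace $Z:=\{x\mid v=0,\ w=0\}$, and of $m$ copies of
\[
K:=\big\{x\mid\langle\nu_S,x\rangle\leq\varphi(|S|)-\tfrac18\|\nu_S\|^2\ \text{ for all }S\in\mathcal S\big\}.
\]
Since $\|\nu_S\|^2=\frac14+s^2(|S|+1)\leq1$ and $\varphi\geq\frac12$, all these sets contain $0$. The subspaces $C_1,\ldots,C_N$ contribute at least $m\|u\|^2$ to the sum in \eqref{polyreg}. The copies of $Z$ contribute $m(v^2+\|w\|^2)$. This proves \eqref{polyreg}, and hence $\bigcap_iC_i=\{0\}$.

\textit{Step 2.} Let $k$ be the number of steps made before a copy of $Z$ or $K$ is first used. Let $\Omega$ be the event that $m\leq k\leq2m$ and that step $k+1$ uses a copy of $K$. For $l\leq2m$, the conditional probability of $k=l$ given $k\geq l$ equals $2m/(n-l)$, which lies between $1/(m+1)$ and $1/m$. By the symmetry between the copies of $Z$ and $K$,
\[
\mathbb P(\Omega)\geq\frac12\Big(1-\frac1m\Big)^m\bigg(1-\Big(1-\frac1{m+1}\Big)^{m+1}\bigg)\geq\frac1{16}.
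\]

\textit{Step 3.} On $\Omega$, let $S:=\{\pi(1),\ldots,\pi(k)\}\in\mathcal S$. We show that
\begin{equation}\label{PK}
P_Kx_k=x_k-\tfrac18\nu_S.
\end{equation}
The projection onto $C_i$ maps the pair of coordinates $(v,w_i)=(v,0)$ to $(\rho v,s\rho v)$. Hence $x_k$ has the coordinates $v=\rho^k$ and $w_{\pi(j)}=s\rho^j$ for $j\leq k$, while its other coordinates vanish. Since $s^2\rho^j=\rho^{j-1}-\rho^j$, we get $\langle\nu_S,x_k\rangle=\varphi(k)$. The right-hand side of \eqref{PK} is thus the projection of $x_k$ onto the half-space indexed by $S$. It remains to check that this point lies in all the other half-spaces.

Let $S'\in\mathcal S$ be different from $S$, and put $a:=|S'\setminus S|$ and $b:=|S\setminus S'|$. For $j\leq2m$, we have $\rho^j\geq1-js^2\geq\frac34$. It follows that
\[
\langle\nu_{S'},x_k\rangle\leq\varphi(k)-\tfrac34s^2b.
\]
For $1\leq j\leq2m$, the increment $\varphi(j)-\varphi(j-1)=\frac12s^2\rho^j$ lies in $[\frac38s^2,\frac12s^2]$. As $|S'|-k=a-b$, this gives
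\[
\varphi(|S'|)-\varphi(k)\geq\tfrac38s^2a-\tfrac12s^2b.
\]
Combining the last two estimates and using $a+b\geq1$, we obtain
\[
\varphi(|S'|)-\langle\nu_{S'},x_k\rangle\geq\tfrac14s^2(a+b)\geq\tfrac18s^2(a+1)=\tfrac18\langle\nu_{S'},\nu_{S'}-\nu_S\rangle.
\]
This says that $x_k-\frac18\nu_S$ lies in the half-space indexed by $S'$, and \eqref{PK} is proved.

\textit{Step 4.} By \eqref{PK}, the coordinate $u_S$ of $x_{k+1}$ equals $s/8$. The projections onto $Z$ and onto $C_i$ with $i\notin S$ do not change this coordinate. The sets $C_i$ with $i\in S$ are not used again in this sweep. Finally, a projection onto $K$ subtracts a nonnegative combination of the normals $\nu_{S'}$, so it cannot decrease $u_S$. Hence, on $\Omega$, we have $\|x_n\|^2\geq s^2/64=2^{-9}/m$. The theorem now follows from Step 2.
\end{proof}

For these sets, $n$ independent projections give $\E\|x_n\|^2\leq e^{-m}$, by Remark \ref{r-iid} with $A_i=\Id$ and $T_i=P_{C_i}$.

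\section{Applications to Kaczmarz, Coordinate Descent and CQ-Methods}\label{s-appl}

For simplicity, we take $\omega=1$ throughout this section.

\begin{corollary}[Reshuffled Kaczmarz method]
Let $A$ be a real matrix with $n$ rows $a_i$ of norm one and with smallest positive singular value $\sigma$. Let $Ax=b$ be consistent, and let $z$ be the solution nearest to $x_0$. With the reshuffled control, the method
\[
x_k:=x_{k-1}+\big(b_{i_k}-\langle a_{i_k},x_{k-1}\rangle\big)a_{i_k}
\]
satisfies
\[
\E\|x_k-z\|^2\leq2\exp\Big(-\frac{k\sigma^2}{3n}\Big)\|x_0-z\|^2,\qquad k=0,1,2,\ldots.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{t-linear} with $A_i:=\langle a_i,\cdot\rangle$ and $\lambda=\sigma^2$.
\end{proof}

\begin{corollary}[Reshuffled coordinate descent]
Let $f(v):=\frac12\langle Bv,v\rangle-\langle b,v\rangle$, where $B$ is a symmetric positive semidefinite matrix and $b\in\im B$. Split the coordinates into $n$ blocks, and assume that the diagonal blocks of $B$ are identity matrices. Let $\lambda$ be the smallest positive eigenvalue of $B$. Let $v_k$ be obtained from $v_{k-1}$ by minimizing $f$ over the block $i_k$, with the reshuffled control. Then
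\[
\E f(v_{ln})-\min f\leq e^{-\lambda l/3}\big(f(v_0)-\min f\big),\qquad l=0,1,2,\ldots.
\]
\end{corollary}

\begin{proof}
Let $v_*$ be a minimizer of $f$, and let $R_i$ be the restriction to the $i$-th block. Put $A_i:=R_iB^{1/2}$ and $x_k:=B^{1/2}(v_k-v_*)$. Then $A_iA_i^*=\Id$ and $A^*A=B$. Moreover, $x_k\in(\ker A)^\perp$ and $f(v_k)-\min f=\frac12\|x_k\|^2$. The step
\[
v_k=v_{k-1}-R_{i_k}^*R_{i_k}B(v_{k-1}-v_*)
\]
becomes $x_k=(\Id-A_{i_k}^*A_{i_k})x_{k-1}$, so Theorem \ref{t-linear} applies.
\end{proof}

The assumption on the diagonal blocks is only a normalization. Whenever they are invertible, it is achieved by a change of variables within each block.

\begin{corollary}[Arithmetic-geometric mean inequality]\label{c-amgm}
Let $B_1,\ldots,B_n$ be self-adjoint operators with $0\leq B_i\leq\Id$. Put $\beta:=\|\frac1n\sum_iB_i\|$ and $W_\pi:=B_{\pi(n)}\cdots B_{\pi(1)}$. Then
\begin{equation}\label{amgm2}
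\Big\|\frac1{n!}\sum_\pi W_\pi\Big\|^2\leq\Big\|\frac1{n!}\sum_\pi W_\pi^*W_\pi\Big\|\leq\min\big\{e^{-n(1-\beta)/3},\ \beta^{n/6}\big\}.
\end{equation}
\end{corollary}

\begin{proof}
The first inequality is Jensen's inequality. Denote the middle term by $M$. We may assume that $0<\beta<1$. For $A_i:=(\Id-B_i)^{1/2}$, we have $A^*A\geq n(1-\beta)\Id$. Theorem \ref{t-linear} then gives $M\leq e^{-n(1-\beta)/3}$.

Put $L:=\ln(1/\beta)$. If $L\leq6/5$, then $1-\beta=1-e^{-L}\geq L/2$, and hence $M\leq\beta^{n/6}$. If $L\geq6/5$, we enlarge the sum over permutations to a sum over all $n$-tuples of indices. Since $\sum_iB_i^2\leq n\beta\Id$, this yields
\[
M\leq\frac{(n\beta)^n}{n!}\leq(e\beta)^n\leq\beta^{n/6}.\qedhere
\]
\end{proof}

\begin{remark}
In the last term of \eqref{amgm2}, the exponent $n/6$ cannot be replaced by $0.57n$, even for orthogonal projections. Indeed, take $B_j:=\Id-Q_j$ in Theorem \ref{t-subspaces} with $c=0.57$. Then $\beta^{0.57n}=(1-\lambda/n)^{0.57n}\leq e^{-0.57\lambda}<M$.
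\end{remark}

\begin{example}[Gibbs sampler]
Let $\mu$ be a probability measure on a product of $n$ spaces. Let $B_i$ be the conditional expectation given all the coordinates except the $i$-th, acting on the functions in $L^2(\mu)$ with mean zero. Suppose that the random-scan sampler $\frac1n\sum_iB_i$ has spectral gap $\gamma$. By Corollary \ref{c-amgm}, the sampler which updates all $n$ coordinates in a fresh random order has norm at most $e^{-n\gamma/6}$ on this space.
\end{example}

\begin{corollary}[Reshuffled CQ-method]
Let $T_i:=P_{C_i}$, where the sets $C_i\subseteq\HH_i$ are closed and convex, and put $C:=C_1\times\cdots\times C_n$. Assume that $\im A$ is closed and that
\[
d(y,\im A\cap C)\leq\kappa\,d(y,C)\qquad\text{for all }y\in A(B),
\]
where $B$ is the ball from Theorem \ref{t-nonlinear}. With the reshuffled control, method \eqref{method} almost surely converges in norm to a point $x_\infty\in F$, and
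\[
\E\|x_{ln}-x_\infty\|^2\leq4\Big(1+\frac{|A|^2}{3\kappa^2}\Big)^{-l}d^2(x_0,F),\qquad l=0,1,2,\ldots.
\]
\end{corollary}

\begin{proof}
Combine Lemma \ref{l-transfer}, where $\delta=1$, with Theorem \ref{t-nonlinear}.
\end{proof}

\end{document}
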